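# A short proof of the empty pentagon theorem for point sets with collinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barát, Dujmović, Joret, Payne, Scharf, Schymura, Valtr and Wood proved that every finite set of at least $328\ell^2$ points in the plane contains an empty pentagon or $\ell$ collinear points. We give a short, self-contained proof that examines only two convex layers of a suitably chosen subset. It also lowers the constant from $328$ to $36$.

## 1. Introduction

An *empty $k$-gon* in a planar point set $P$ is a set of $k$ points of $P$ in strictly convex position whose convex hull contains no other point of $P$, even on its boundary. We prove the following.

**Theorem.** *For every integer $\ell\ge2$, every finite set of at least $36\ell^2$ points in the plane contains an empty pentagon or $\ell$ collinear points.*

**Previous results.** Harborth [6] showed that any ten points in general position contain an empty pentagon. Abel et al. [1] allowed collinearities and obtained a bound doubly exponential in $\ell$. Barát et al. [2] reduced this to $328\ell^2$. The order of growth is optimal, since the $(\ell-1)\times(\ell-1)$ grid has no empty pentagon and no $\ell$ collinear points. Recent work [3, 4] cites [2] for the quadratic bound, and I know of no other proof and no smaller constant.

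The proof in [2] has three parts.

1. An analysis of two convex layers shows that $8\ell$ points in weakly convex position force an empty pentagon or $\ell$ collinear points.
2. A lemma from [1] follows an "empty edge" through $\ell$ layers.
3. Left and right spiral chains are built through $32\ell$ further layers. One of them winds twice around the centre, and a separate covering argument is applied to it.

**What is new.** The proof below dispenses with parts 2 and 3. We choose a convex subset $Q$ that maximises
$$|Q|+\tfrac12(\text{number of boundary points of }Q)^2 .$$
Its two outer layers then give $O(\ell)$ lines that cover either all points inside $Q$ or all points outside it. One covering lemma (Lemma 4) handles both alternatives. The same lemma gives part 1, with $6\ell$ in place of $8\ell$. No outside result is used.

**What is borrowed.** Lemma 1(b) is the observation on $4$-sectors from [2], a notion due to Gerken [5]. Minimal convex polygons are used in [1, 2, 7]. The exchange in Lemma 2, the collinearity of the sets $X_i$ in Lemma 3, and the idea of covering points by the sides of a row of empty quadrilaterals all come from [2]. All of these are proved here in the form needed.

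## 2. Preliminaries

Throughout, $P$ is a finite set with no empty pentagon and with at most $\ell-1$ points on any line.

An *island* is the intersection of $P$ with a convex set. For an island $Q$, let $Q^\circ$ be the set of its points in the interior of $\operatorname{conv}Q$, and let $\partial Q=Q\setminus Q^\circ$. Interiors are taken in the plane. The set $Q^\circ$ is again an island. A *vertex* of a convex polygon always means an extreme point.

**Lemma 1.**

(a) *A convex polygon with at least five vertices, all in $P$, has a point of $P$ in its interior.*

(b) *If $p_1p_2p_3p_4$ is an empty quadrilateral, listed counterclockwise, then no point of $P$ is strictly left of both directed lines $p_1p_2$ and $p_3p_4$.*

(c) *If $Q$ is an island and $Q^\circ$ is contained in a line, then $|\partial Q|<6\ell$.*

*Proof.* (a) Suppose not. Among the strictly convex pentagons spanned by points of $P$ in the polygon, take one of least area. It is not empty, so one of its sides contains a further point of $P$. Replacing an endpoint of that side by this point gives a smaller strictly convex pentagon, a contradiction.

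(b) The sides $p_2p_3$ and $p_4p_1$ cut the open region in question into three pieces. The middle piece, including the two cuts, lies in the quadrilateral and contains no point of $P$. Suppose that another piece contains a point of $P$, say the piece beyond $p_2p_3$. Take such a point $z$ closest to the line $p_2p_3$. Then $p_1p_2zp_3p_4$ is an empty pentagon.

(c) If $Q^\circ=\emptyset$, then $Q$ lies on four lines by (a). Otherwise, take a line $L$ that contains $Q^\circ$ and at least two points of $Q$. On each closed side of $L$, the points of $Q$ span a polygon with one side on $L$ and no point of $P$ in its interior. By (a), this polygon has at most three other sides. Since $L$ contains at most two points of $\partial Q$, we get $|\partial Q|\le6(\ell-1)+2$. ∎

## 3. Two layers

In this section, $Q$ is an island such that $Q^\circ$ is not contained in a line. Put
$$K=\operatorname{conv}Q,\qquad a=|\partial Q|,\qquad m=|\partial(Q^\circ)|.$$
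Parametrise the boundary of $K$ counterclockwise by $\gamma\colon\mathbb R\to\mathbb R^2$, going round once per period $a$, so that $\partial Q$ consists of the points $v_t=\gamma(t)$ with $t\in\mathbb Z$. List the points of $\partial(Q^\circ)$ counterclockwise as $w_i$, $i\in\mathbb Z$, with period $m$.

Let $L_i$ be the directed line from $w_i$ to $w_{i+1}$. Let $X_i$ be the set of points of $Q$ strictly to its right. The sets $X_i$ are nonempty, and their union is $\partial Q$. The line $L_i$ enters $K$ at a point $\gamma(x_i)$ and leaves at a point $\gamma(y_i)$, where $x_i<y_i<x_i+a$. Thus
$$X_i=\{v_t: x_i<t<y_i\}.$$

We obtain $L_i$ by rotating $L_{i-1}$ counterclockwise through an angle in $[0,\pi)$ about $w_i$, which is interior to $K$. Choose the parameters by following the two crossing points continuously through these rotations. In each rotation both crossing points move forward, and the entry point does not reach the old exit point. After $m$ rotations the line has rolled once around $\operatorname{conv}Q^\circ$, and each crossing point has gone once around $K$. Hence
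$$x_{i-1}\le x_i<y_{i-1}\le y_i,\qquad x_{i+m}=x_i+a,\qquad y_{i+m}=y_i+a. \tag{1}$$

We record the offset between the two layers by the integers
$$\alpha_i=\lfloor x_i\rfloor-i,\qquad \beta_i=\lceil y_{i-1}\rceil-i .$$
For every integer $s$,
$$\alpha_i<s\iff x_i<i+s,\qquad\quad s<\beta_i\iff i+s<y_{i-1}. \tag{2}$$
In particular, if $\alpha_i<s<\beta_i$, then $v_{i+s}\in X_{i-1}\cap X_i$, that is, $v_{i+s}$ lies beyond both edges at $w_i$. By (1),
$$\alpha_i<\beta_i,\qquad \alpha_{i+m}=\alpha_i+(a-m),\qquad \beta_{i+m}=\beta_i+(a-m). \tag{3}$$

Finally, for $p<q$, the points cut off by the path $w_p\dots w_q$ form the set
$$X_{p,q}=X_p\cup\dots\cup X_{q-1}=\{v_t: x_p<t<y_{q-1}\}.$$

**Lemma 2 (cutting).** *If $0<q-p<m$, then $Q'=Q\setminus X_{p,q}$ is an island with $Q^\circ\subseteq Q'\subsetneq Q$, and*
$$|\partial Q'|-a\ \ge\ q-p+1-|X_{p,q}|\ \ge\ \alpha_p+2-\beta_q .$$

*Proof.* The set $Q'$ is the intersection of $Q$ with the closed left half-planes of $L_p,\dots,L_{q-1}$. So $\partial Q'$ contains $\partial Q\setminus X_{p,q}$ and the $q-p+1$ distinct points $w_p,\dots,w_q$. This gives the first inequality. The second holds because the interval $(x_p,y_{q-1})$ contains exactly $q-p-1+\beta_q-\alpha_p$ integers. ∎

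Call an index $i$ a *break* if $\beta_i\le\alpha_i+2$. For example, if $Q$ is a square grid, the breaks correspond to the four corners of $Q^\circ$.

**Lemma 3 (breaks).** *If $p<q$ and no break lies strictly between $p$ and $q$, then $X_{p,q}$ is collinear. Breaks exist, and consecutive breaks differ by less than $m$.*

*Proof.* Consider the polygon $\operatorname{conv}(X_i\cup\{w_i,w_{i+1}\})$. Its interior lies in the interior of $K$ and strictly right of $L_i$, so it contains no point of $P$. Both $w_i$ and $w_{i+1}$ are vertices of this polygon. So is every vertex of $\operatorname{conv}X_i$, because $X_i$ lies on the boundary of $K$ while $w_i,w_{i+1}$ are interior. By Lemma 1(a), $\operatorname{conv}X_i$ has at most two vertices. Thus each $X_i$ is collinear.

If $i$ is not a break, then $X_{i-1}$ and $X_i$ share two points by (2), so they span the same line. This proves the first assertion. Since $X_{p,p+m}=\partial Q$ is not collinear, there is a break strictly between $p$ and $p+m$ for every $p$. ∎

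Given an integer $s$, define the *rung* $R_i$ to be the directed line from $w_i$ to $v_{i+s}$.

**Lemma 4 (covering).** *Let $p<r$.*

(a) *Suppose that $\alpha_i<s<\beta_{i+1}$ for all $p\le i<r$. Then every point of $P$ that is weakly left of $R_p$ and weakly right of $R_r$ lies on one of $R_p,\dots,R_r$.*

(b) *Suppose that $\beta_p\le s\le\alpha_r$. Then $R_p,\dots,R_r$ cover $Q\setminus X_{p-1,r+1}$. In particular, they cover $Q^\circ$.*

*Proof.* (a) If such a point lies on none of these rungs, then for some $p\le i<r$ it is strictly left of $R_i$ and strictly right of $R_{i+1}$. Put $v=v_{i+s}$ and $v'=v_{i+s+1}$.

By (2), both $v$ and $v'$ are strictly right of $L_i$. Both $w_i$ and $w_{i+1}$ are interior to $K$, so they are strictly left of the directed line $vv'$. Hence $w_i\,v\,v'\,w_{i+1}$ is a strictly convex quadrilateral, listed counterclockwise. It lies in $K$, meets $\operatorname{conv}Q^\circ$ only in the segment $w_iw_{i+1}$, and meets the boundary of $K$ only in the segment $vv'$. It is therefore empty, and our point contradicts Lemma 1(b).

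(b) Passing to a subinterval of $[p,r]$ only strengthens the conclusion. So we may assume that $[p,r]$ is minimal subject to $\beta_p\le s\le\alpha_r$. We still have $p<r$, since $\alpha_p<\beta_p$. By minimality, $\alpha_i<s$ for $p\le i<r$, and $s<\beta_i$ for $p<i\le r$. Thus the hypothesis of (a) holds. Moreover, (2) gives
$$y_{p-1}\le p+s<y_p,\qquad x_{r-1}<r+s\le x_r .$$

Let $z\in Q\setminus X_{p-1,r+1}$, so $z$ is weakly left of each of $L_{p-1},\dots,L_r$. The lines $L_{p-1}$, $L_p$ and $R_p$ all pass through $w_p$. By the first pair of inequalities, the direction of $R_p$ is a nonnegative combination of the directions of $L_{p-1}$ and $L_p$. Hence $z$ is weakly left of $R_p$.

Likewise, by the second pair, the direction of $R_r$ is a nonnegative combination of the *reversed* directions of $L_{r-1}$ and $L_r$. Hence $z$ is weakly right of $R_r$. Now apply (a). ∎

## 4. Every island has few boundary points

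**Proposition 5.** *Every island $Q$ satisfies $|\partial Q|<6\ell$.*

*Proof.* Let $Q$ be a counterexample with as few points as possible. By Lemma 1(c), Section 3 applies to $Q$. Every island $Q'\subsetneq Q$ has $|\partial Q'|<a$. So for any consecutive breaks $p<q$, Lemmas 2 and 3 give
$$q-p+2\le|X_{p,q}|<\ell\qquad\text{and}\qquad \beta_q\ge\alpha_p+3 .$$
Since $q$ is a break, the last inequality implies $\alpha_q\ge\alpha_p+1$.

Now take three consecutive breaks $p<q<r$. Then $r-p+1<2\ell$ and $\alpha_r\ge\alpha_p+2\ge\beta_p$. By Lemma 4(b) with $s=\beta_p$, the rungs $R_p,\dots,R_r$ cover $Q\setminus Y$, where
$$Y=X_{p-1,r+1}=X_{p-1}\cup X_{p,q}\cup X_{q,r}\cup X_r .$$
Each of these four sets is collinear by Lemma 3, so $|Y|<4\ell$.

For $p\le i\le r$, the rung $R_i$ meets the interior of $K$, so it contains at most two points of $\partial Q$. One of them is $v_{i+s}$, which lies in $Y$ because
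$$x_{p-1}<y_{p-1}\le i+s\le x_r<y_r.$$
Therefore $a\le|Y|+(r-p+1)<6\ell$, a contradiction. ∎

## 5. Proof of the Theorem

Suppose that $|P|\ge36\ell^2$. Take a half-plane $H$ that contains all but exactly $6\ell^2$ points of $P$. Among the islands contained in $H$, choose $Q$ to maximise
$$\Phi(Q)=|Q|+\tfrac12|\partial Q|^2 .$$
Put $a=|\partial Q|$, so $a<6\ell$ by Proposition 5. Since $\Phi(Q)\ge\Phi(P\cap H)\ge30\ell^2$, we have $|Q|>12\ell^2$. Thus there are many points both inside and outside $Q$:
$$|Q^\circ|>12\ell^2-6\ell,\qquad |P\setminus Q|\ge6\ell^2. \tag{4}$$
In particular, $Q^\circ$ is not contained in a line, and Section 3 applies.

Every island $Q'$ with $Q^\circ\subseteq Q'\subseteq Q$ satisfies $|\partial Q'|\le a$, since otherwise
$$\Phi(Q')\ge|Q|-a+\tfrac12(a+1)^2>\Phi(Q).$$
Taking $Q'=Q^\circ$ gives $m\le a$. Taking the islands of Lemma 2 gives
$$\beta_j\ge\alpha_i+2\qquad\text{whenever }0<j-i<m. \tag{5}$$

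**Case 1: $m<a$.** We cover the inside. Let $p$ be a break. By (3),
$$\alpha_{p+2m}=\alpha_p+2(a-m)\ge\alpha_p+2\ge\beta_p .$$
By Lemma 4(b) with $r=p+2m$ and $s=\beta_p$, the set $Q^\circ$ is covered by $2m+1<12\ell$ lines. Hence $|Q^\circ|\le12\ell(\ell-1)$, contrary to (4).

**Case 2: $m=a$.** We cover the outside. By (3), the sequences $\alpha_i$ and $\beta_i$ now have period $m$. So (5) holds whenever $i\not\equiv j\pmod m$. By Lemma 3, there are breaks $b\not\equiv c\pmod m$. Then
$$\beta_b\ge\alpha_c+2\ge\beta_c\ge\alpha_b+2\ge\beta_b,$$
so $\beta_b=\alpha_b+2$. Put $s=\alpha_b+1=\beta_b-1$. For $i\not\equiv b\pmod m$, inequality (5) gives
$$\alpha_i\le\beta_b-2<s<\alpha_b+2\le\beta_i .$$
Thus $\alpha_i<s<\beta_i$ for every $i$, and the hypothesis of Lemma 4(a) holds on every interval.

Let $u\in P\setminus Q$. Since $Q$ is an island, $u$ lies outside $K$. The two tangents from $u$ to $K$ pass through vertices $v_{p+s}$ and $v_{r+s}$ of $K$. Name them so that $K$ lies to the right of the directed line $uv_{p+s}$ and to the left of the directed line $uv_{r+s}$. By periodicity we may take $p<r$.

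Since $w_p$ and $w_r$ are interior to $K$, the triangle $u\,v_{p+s}\,w_p$ is clockwise and the triangle $u\,v_{r+s}\,w_r$ is counterclockwise. Equivalently, $u$ is left of $R_p$ and right of $R_r$. By Lemma 4(a), $u$ lies on a rung.

As $m=a$, we have $R_{i+m}=R_i$, so there are at most $m$ distinct rungs. Hence $|P\setminus Q|\le m(\ell-1)<6\ell^2$, again contrary to (4). ∎

## References

[1] Z. Abel, B. Ballinger, P. Bose, S. Collette, V. Dujmović, F. Hurtado, S. D. Kominers, S. Langerman, A. Pór and D. R. Wood, Every large point set contains many collinear points or an empty pentagon, *Graphs Combin.* 27 (2011), 47–60.

[2] J. Barát, V. Dujmović, G. Joret, M. S. Payne, L. Scharf, D. Schymura, P. Valtr and D. R. Wood, Empty pentagons in point sets with collinearities, *SIAM J. Discrete Math.* 29 (2015), 198–209. arXiv:1207.3633.

[3] B. B. Bhattacharya, S. Das, Sk S. Islam, A. Mohapatra and S. Sen, Large planar point sets contain 4 collinear points or almost 7-cliques, and related results, arXiv:2609.25727 (2026).

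[4] É. Bonnet, Large finite point sets have 4 collinear points or a 6-clique, arXiv:2608.19468 (2026).

[5] T. Gerken, Empty convex hexagons in planar point sets, *Discrete Comput. Geom.* 39 (2008), 239–272.

[6] H. Harborth, Konvexe Fünfecke in ebenen Punktmengen, *Elem. Math.* 33 (1978), 116–118.

[7] P. Valtr, On empty hexagons, in *Surveys on Discrete and Computational Geometry*, Contemp. Math. 453, Amer. Math. Soc., 2008, 433–441.
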